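\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}
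\title[Nilpotent braided fusion categories]{Short proofs of the structure theorems for nilpotent braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Drinfeld, Gelaki, Nikshych and Ostrik on nilpotent braided fusion categories: the Sylow decomposition, the embedding of an integral nilpotent modular category in a twisted group double, and the characterization of twisted doubles of $p$-groups. The Sylow decomposition follows from a property of all braided fusion categories $\C$: the exponent of the universal grading group of $\C_{ad}$ divides that of $\C$. The other results follow from a comparison of two half-braidings on one object. All primes, including $2$, are treated together, and no classification of quadratic forms is used.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

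The word \emph{dimension} always refers to the Frobenius--Perron dimension. A fusion category is \emph{integral} if all its objects have integer dimension, and \emph{pointed} if all its simple objects have dimension $1$. Up to equivalence, the pointed ones are the categories $\Vec_G^\omega$, with $G$ a finite group and $\omega\in Z^3(G,k^\times)$. We write $\Z(\C)$ for the center of $\C$. As in \cite{DGNO1}, an integral braided category is given its canonical twist, the one for which quantum dimensions are Frobenius--Perron dimensions.

\subsection{Main results}
The four theorems below are due to Drinfeld, Gelaki, Nikshych and Ostrik \cite[Theorems 1.1, 1.2, 1.3 and 1.5]{DGNO1}. Our contribution is their proofs.

\begin{theorem}\label{sylow}
Let $\C$ be a nilpotent braided fusion category. For each prime $p$ dividing $\dim(\C)$ there is a fusion subcategory $\C_p$ of $p$-power dimension such that the tensor product gives a braided equivalence $\bt_p\,\C_p\cong\C$. The subcategories $\C_p$ are unique.
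\end{theorem}

\begin{theorem}\label{double}
For an integral modular category $\C$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is nilpotent;
\item[(b)] there is a braided equivalence $\C\bt\M\cong\Z(\Vec_G^\omega)$ with $\M$ a pointed modular category and $G$ a finite nilpotent group.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{pgroup}
Let $p$ be a prime and $\C$ a modular category. There is a braided equivalence $\C\cong\Z(\Vec_G^\omega)$ for some finite $p$-group $G$ and some $\omega$ exactly when
\begin{enumerate}
\item[(i)] $\dim(\C)=p^{2n}$ for an integer $n\ge 0$,
\item[(ii)] $\C$ is integral, and
\item[(iii)] $\C$ has multiplicative central charge $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{gt}
An integral fusion category with nilpotent center is group-theoretical.
\end{theorem}

In particular, semisimple quasi-Hopf algebras of prime power dimension are group-theoretical.

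\subsection{Relation to earlier work}
The proof in \cite{DGNO1} looks for a Lagrangian subcategory and rebuilds a twisted double from it. Its ingredients are:
\begin{itemize}
\item the invariance of the central charge under modularization;
\item a reconstruction theorem, proved with dual categories;
\item a separate dichotomy theorem for symmetric subcategories with non-trivial twist;
\item a description of the symmetric subcategories of dimension $\dim(\C)$ in $\C\bt\C^{\mathrm{rev}}$;
\item a case analysis of metric $p$-groups.
\end{itemize}
Theorem~\ref{sylow} comes last there. It is deduced from the group-theoretical property of the center, with an additional argument for non-integral categories.

The reconstruction theorem and the invariance of the central charge were developed further in \cite{DGNO2}; see also \cite[\S9.14]{EGNO} for categories of prime power dimension. Later structural results, such as those of \cite{Na,Y,BD}, take the theorems of \cite{DGNO1} as input. Burciu \cite{Bu} splits off a pointed Sylow factor under a different hypothesis, namely that $p$ does not divide $\dim(\C_{ad})$.

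We use none of the five ingredients above, and we assume no result of \cite{DGNO1}. We do keep two of its ideas: to work with a maximal symmetric subcategory, and to map $\C$ to the center of a category of modules. The sources of the individual steps are given where they occur.

\subsection{Idea of the proof}
Let $\C$ be integral, nilpotent and modular. Choose a maximal isotropic subcategory $\E$ and let $A$ be its regular algebra. We show directly that the category $\C_A$ of $A$-modules is pointed. If $X$ centralizes $A$, then the free module $X\ot A$ has two half-braidings, coming from the braiding of $\C$ and from its reverse. For many $X$ this module is a multiple of an invertible object, and then the two half-braidings must agree on $Z\ot_A Z^*$ for every simple module $Z$. This confines $Z\ot_AZ^*$ to a subcategory of dimension at most $2$. Hence $d(Z)^2\le2$, and integrality gives $d(Z)=1$.

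Now $\C$ is a factor of $\Z(\C_A)$, which is Theorem~\ref{double}. The maximality of $\E$ makes the other factor anisotropic. Under the hypotheses of Theorem~\ref{pgroup}, averaging the Gauss sum of this factor over a Galois group shows that the factor is trivial.

Theorem~\ref{sylow} is proved independently, without centers, twists or integrality. For a finite group $G$ with upper central series $Z_i(G)$, the exponent of $Z_2(G)/Z_1(G)$ divides that of $Z_1(G)$. We extend this classical fact from $\Rep(G)$ to all braided fusion categories, using the Skolem--Noether argument in place of commutators. It implies that a nilpotent braided category whose universal grading group is a $p$-group has $p$-power dimension. The Sylow subcategories are then found by induction.

\subsection{Organization of the paper}
Section~\ref{prelim} lists the standard facts that we use. Section~\ref{modules} gives a criterion for $\C_A$ to be pointed, and Section~\ref{center} describes its center in that case. Theorems~\ref{double}--\ref{gt} are proved in Section~\ref{nilp}. Theorem~\ref{sylow} is proved in Section~\ref{syl}, which depends only on \S\ref{fusion} and \S\ref{gradings}.

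\section{Preliminaries}\label{prelim}

\subsection{Fusion categories}\label{fusion}
We suppress associativity constraints, and we write $d(X)$ for the dimension of an object. It is an algebraic integer and is preserved by tensor functors. The dimension of a fusion subcategory of $\C$ divides $\dim(\C)$ in the ring of algebraic integers \cite[Proposition 8.15]{ENO}. A fully faithful tensor functor between fusion categories of equal dimension is an equivalence.

For a non-zero object $X$ of $\C$, the object $R_X=X\ot X^*$ is an algebra, and it acts on $X$ by $\rho_X=\id_X\ot\ev_X$. The functor
\begin{equation}\label{morita}
\C\longrightarrow\{\text{left $R_X$-modules in $\C$}\},\qquad L\mapsto X\ot L,
\end{equation}
is an equivalence. This is Ostrik's theorem (\cite{O}, \cite[Theorem 7.10.1]{EGNO}) for the regular module category.

A fusion category is \emph{group-theoretical} if it is Morita equivalent to a pointed one. This property passes to fusion subcategories \cite[Proposition 8.44]{ENO}. The center $\Z(\C)$ is Morita equivalent to $\C\bt\C^{\mathrm{op}}$.

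\subsection{Gradings and nilpotency}\label{gradings}
We follow \cite[\S\S3--4]{GN}. The \emph{adjoint subcategory} $\C_{ad}$ is generated by the objects $X\ot X^*$ with $X$ simple. It is the trivial component of a faithful grading by a finite group $U(\C)$, and every grading of $\C$ factors through this one. The group of tensor automorphisms of $\id_\C$ is $\Hom(U(\C),k^\times)$. If $\C$ is braided, then $U(\C)$ is abelian. For a faithful grading by $G$ with trivial component $\C_1$ one has $\dim(\C)=|G|\dim(\C_1)$ \cite[Proposition 8.20]{ENO}.

Put $\C^{(0)}=\C$ and $\C^{(i+1)}=(\C^{(i)})_{ad}$. The category $\C$ is \emph{nilpotent} if $\C^{(i)}=\Vec$ for large $i$. In that case
\begin{equation}\label{product}
\dim(\C)=\prod_{i\ge0}|U(\C^{(i)})|.
\end{equation}
Nilpotency passes to fusion subcategories and to products $\C\bt\D$. It holds for pointed categories and for categories of prime power dimension \cite[Theorem 8.28]{ENO}. It holds for $\Rep(G)$ exactly when $G$ is nilpotent.

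\subsection{Modular categories and centralizers}\label{modular}
An integral fusion category has a unique spherical structure whose quantum dimensions are the numbers $d(X)$ \cite[Propositions 8.23, 8.24]{ENO}. If it has a braiding $c$, the corresponding twist satisfies
\[
\theta_{X\ot Y}=(\theta_X\ot\theta_Y)\,c_{Y,X}c_{X,Y},\qquad \theta_{X^*}=\theta_X^*.
\]
By uniqueness, this twist is compatible with subcategories, products and braided equivalences. For simple $X$ we regard $\theta_X$ as a scalar. If $h$ is invertible, then $\theta_{h^i}=\theta_h^{i^2}$.

The category is \emph{modular} if the matrix of traces $s_{XY}=\operatorname{Tr}(c_{Y,X}c_{X,Y})$, with $X,Y$ simple, is invertible. Its \emph{Gauss sum} is $\tau(\C)=\sum_X\theta_Xd(X)^2$, where $X$ runs over the simple objects. Clearly $\tau(\C\bt\D)=\tau(\C)\tau(\D)$. When $\dim(\C)$ is the square of a positive integer $N$, the \emph{multiplicative central charge} is $\tau(\C)/N$.

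Objects $X,Y$ \emph{centralize} each other if $c_{Y,X}c_{X,Y}=\id$. The objects that centralize a fusion subcategory $\K$ form a fusion subcategory $\K'$, and $\K$ is \emph{symmetric} if $\K\subseteq\K'$. For fusion subcategories $\K,\L$ of an integral modular category $\C$ we have:
\begin{enumerate}
\item[(C1)] $\K''=\K$ \cite[Theorem 3.2]{Mu2};
\item[(C2)] if $\K$ is modular, then so is $\K'$, and $\C\cong\K\bt\K'$ as braided categories \cite[Theorem 4.2]{Mu2};
\item[(C3)] $\K_{ad}$ centralizes $\L$ if and only if $\K$ centralizes $\L_{ad}$ \cite[\S6]{GN}.
\end{enumerate}
A fusion subcategory is \emph{isotropic} if $\theta=\id$ on it. Such a subcategory is symmetric.

\subsection{Centers}\label{centers}
A \emph{half-braiding} on an object $P$ of a fusion category $\B$ is a natural family of isomorphisms $e_Z:P\ot Z\to Z\ot P$ with
\[
e_\be=\id,\qquad e_{Z\ot Y}=(\id_Z\ot e_Y)(e_Z\ot\id_Y).
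\]
The pairs $(P,e)$ form the braided category $\Z(\B)$. If $\B$ is integral, then $\Z(\B)$ is integral and modular, with dimension $\dim(\B)^2$ and Gauss sum $\dim(\B)$ \cite[Theorem 1.2]{Mu3}.

In $\Z(\Vec_G^\omega)$, the pairs $(P,e)$ with $P$ a multiple of $\be$ form an isotropic subcategory $\T\cong\Rep(G)$. A half-braiding on $P$ preserves the component of $P$ of degree $1\in G$. So a simple object $(P,e)$ belongs to $\T$ as soon as $P$ contains $\be$.

\subsection{The regular algebra of an isotropic subcategory}\label{regular}
Let $\E$ be an isotropic subcategory of an integral braided category $\C$. By Deligne's theorem \cite{De}, $\E\cong\Rep(\Gamma)$ for a finite group $\Gamma$. The functions on $\Gamma$ form a commutative algebra $A\in\E$, the \emph{regular algebra}. The following facts go back to \cite{Br,Mu1,KO}; see also \cite[\S4]{DGNO2} and \cite[\S3]{DMNO}.

A right $A$-module $Z$ becomes a bimodule by means of $c_{Z,A}^{-1}$, and the right modules form a fusion category $\C_A$ under $\ot_A$. The functor $F:\C\to\C_A$, $F(X)=X\ot A$, is a tensor functor, and every module is a summand of some $F(X)$. The module $F(X)$ is a multiple of the unit object exactly when $X\in\E$. For a fusion subcategory $\K\supseteq\E$, the modules whose underlying object lies in $\K$ form a fusion subcategory $\K_A$, and
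\[
\dim(\K_A)=\dim(\K)/\dim(\E).
\]
The dimension of $Z$ in $\C_A$ is its dimension in $\C$ divided by $d(A)$. It is a rational algebraic integer, so \emph{$\C_A$ is integral}.

Identify $X\ot A$ with $A\ot X$ by $c_{X,A}$. Then
\begin{equation}\label{ident}
F(X)\ot_AZ=X\ot Z,\qquad Z\ot_AF(X)=Z\ot X.
\end{equation}
Under these identifications $c_{X,-}$ is a half-braiding on $F(X)$, and it lifts $F$ to a braided tensor functor $\tilde F:\C\to\Z(\C_A)$.

\section{Modules over an isotropic subcategory}\label{modules}

The next lemma is modeled on the notion of projective centralization in \cite[\S3]{DGNO2} and on \cite[\S6]{GN}.

\begin{lemma}\label{two}
Let $P$ be a multiple of an invertible object in a fusion category. Any two half-braidings $e,\bar e$ on $P$ agree on $Z\ot Z^*$ for every simple object $Z$.
\end{lemma}

\begin{proof}
An invertible object tensored with a simple object is simple. So every endomorphism of $P\ot Z$, or of $P\ot Z^*$, is an endomorphism of $P$ tensored with the identity. Hence there are $f,g,h\in\End(P)$ with
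\[
\bar e_Z=e_Z(f\ot\id_Z),\quad \bar e_{Z^*}=e_{Z^*}(g\ot\id_{Z^*}),\quad (\id_Z\ot g)e_Z=e_Z(h\ot\id_Z).
\]
Multiplicativity gives $\bar e_{Z\ot Z^*}=e_{Z\ot Z^*}(hf\ot\id_{Z\ot Z^*})$. Restricting to the summand $\be$ of $Z\ot Z^*$, we get $hf=\id_P$.
\end{proof}

\begin{proposition}\label{pointed}
Let $\C$ be an integral modular category and $\E$ an isotropic subcategory with regular algebra $A$. Suppose that a fusion subcategory $\K\supseteq\E$ satisfies
\[
(\K')_{ad}\subseteq\E\qquad\text{and}\qquad\dim(\K)\le2\dim(\E).
\]
Then $\C_A$ is pointed.
\end{proposition}

\begin{proof}
Let $X\in\K'$ be simple. Since $X\ot X^*\in\E$, the module $F(X)\ot_AF(X)^*$ is a multiple of the unit. Thus $x\ot_Ay^*$ is a multiple of the unit for any simple summands $x,y$ of $F(X)$. It follows that $x\cong y$ and that $x$ is invertible. So $F(X)$ is a multiple of an invertible object.

Every half-braiding $\gamma$ on $X\in\C$ with $\gamma_A=c_{X,A}$ gives a half-braiding on $F(X)$, via \eqref{ident}. Indeed, $\gamma_Z$ is a bimodule map because $\gamma$ is multiplicative and is natural with respect to the two actions of $A$ on $Z$. Multiplicativity for $\ot_A$ follows from naturality with respect to the projection $Z\ot Y\to Z\ot_AY$. Since $X$ centralizes $A$, this applies both to $\gamma=c_{X,-}$ and to $\gamma=c_{-,X}^{-1}$. (These are the two $\alpha$-inductions of \cite{BEK}.)

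Let $Z\in\C_A$ be simple, and put $W=Z\ot_AZ^*$, the dual being taken in $\C_A$. Lemma~\ref{two} gives $c_{X,W}=c_{W,X}^{-1}$. This holds for every simple $X\in\K'$, so the underlying object of $W$ lies in $\K''=\K$. In other words, $W\in\K_A$.

As $\dim(\K_A)\le2$, the category $\K_A$ has at most two simple objects, and they are invertible. An invertible object occurs at most once in $Z\ot_AZ^*$. Therefore $d(Z)^2=d(W)\le2$ in $\C_A$. Since $\C_A$ is integral, $d(Z)=1$.
\end{proof}

\section{The center of the category of modules}\label{center}

Call a pointed modular category \emph{anisotropic} if $\theta_h\ne1$ for every simple object $h\not\cong\be$. The factorization in the next proposition is a case of \cite[Corollaries 3.26, 3.30]{DMNO}, and it appears in \cite[Proposition 4.2, Remark 4.3]{DGNO1}. We give a direct proof.

\begin{proposition}\label{factor}
Let $\E$ be a maximal isotropic subcategory of an integral modular category $\C$, with regular algebra $A$. If $\C_A\cong\Vec_G^\omega$, then there is a braided equivalence
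\[
\Z(\Vec_G^\omega)\cong\C\bt\M,
\]
where $\M$ is an anisotropic pointed modular category.
\end{proposition}

\begin{proof}
Let $\Phi:\Z(\C_A)\to\C_A$ be the forgetful functor, so that $\Phi\tilde F=F$.

\emph{Step 1: $\tilde F$ is fully faithful.} By rigidity and semisimplicity, it suffices to show that a simple $X$ with $\be\subseteq\tilde F(X)$ is the unit object. Let $Y\in\C$ be simple. Let $a:\be\to Y\ot Y^*$ and $b:Y\ot Y^*\to\be$ be the morphisms that define the trace, so that $ba=d(Y)$. Then
\[
(\id_X\ot b)(c_{Y,X}c_{X,Y}\ot\id_{Y^*})(\id_X\ot a)=\frac{s_{XY}}{d(X)}\,\id_X .
\]
The left side, with $Y,a,b$ replaced by their images under $\tilde F$, defines a natural endomorphism of the identity functor of $\Z(\C_A)$. It acts by $s_{XY}/d(X)$ on $\tilde F(X)$ and by $d(Y)$ on $\be$. Hence $s_{XY}=d(X)s_{\be Y}$ for all $Y$. Since $s$ is invertible, $X\cong\be$.

By (C2) we now have $\Z(\C_A)\cong\C\bt\M$, where $\M=\tilde F(\C)'$ is modular.

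\emph{Step 2: $\Phi$ is fully faithful on $\M$.} Let $(P,e)\in\M$ and $X\in\C$. By the definition of $\M$, the map $e_{F(X)}$ is the inverse of the half-braiding of $\tilde F(X)$ evaluated at $P$. The latter is natural with respect to all morphisms of $\C_A$. Every object of $\C_A$ is a summand of some $F(X)$. So any morphism in $\C_A$ between the underlying objects of two objects of $\M$ commutes with their half-braidings. This proves the claim, and it shows that $\M$ is pointed.

\emph{Step 3: $\M$ is anisotropic.} Let $h\in\M$ be simple with $\theta_h=1$, and let $\T$ be as in \S\ref{centers}. Consider the simple objects $X\in\C$ such that $X\bt h^i\in\T$ for some $i$. They span a fusion subcategory $\L$ of $\C$. It is isotropic, because $\T$ is isotropic and $\theta_{h^i}=1$. Taking $i=0$ shows that it contains $\E$. Thus $\L=\E$.

Choose a simple $X\in\C$ such that $F(X)$ contains $\Phi(h)^{-1}$. The object $X\bt h$ is simple and $\Phi(X\bt h)$ contains the unit, so $X\bt h\in\T$. Therefore $X\in\L=\E$, and $F(X)$ is a multiple of the unit. Hence $\Phi(h)$ is the unit object, and $h\cong\be$ by Step 2.
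\end{proof}

\begin{lemma}\label{gauss}
Let $\M$ be an anisotropic pointed modular category whose dimension is a power of a prime $p$. If $\tau(\M)$ is rational, then $\tau(\M)\le1$.
\end{lemma}

\begin{proof}
Put $m=\dim(\M)$. A simple object $h$ satisfies $h^m\cong\be$, so $\theta_h^{m^2}=1$. Thus $\tau(\M)$ is $1$ plus a sum of roots of unity of $p$-power order, none of which equals $1$. The average of the Galois conjugates of such a root is $-1/(p-1)$ if its order is $p$, and $0$ otherwise. Averaging does not change the rational number $\tau(\M)$, so $\tau(\M)\le 1$.
\end{proof}

\section{Nilpotent modular categories}\label{nilp}

The first half of the next proof is a shortened form of the argument for \cite[Proposition 6.1]{DGNO1}.

\begin{theorem}\label{key}
Let $\C$ be an integral nilpotent modular category and $\E$ any maximal isotropic subcategory, with regular algebra $A$. Then $\C_A$ is pointed.
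\end{theorem}

\begin{proof}
Choose a maximal symmetric subcategory $\K$ containing $\E$. We check the two hypotheses of Proposition~\ref{pointed}.

First we claim that $(\K')_{ad}\subseteq\K$. If not, nilpotency gives a largest $i\ge1$ such that $\D=(\K')^{(i)}$ is not contained in $\K$. Then $\D_{ad}\subseteq\K$, so $\D_{ad}$ centralizes $\K'$. By (C3), $\D$ centralizes $(\K')_{ad}$, which contains $\D$. Thus $\D$ is symmetric. It also centralizes $\K$. So $\D$ and $\K$ generate a symmetric subcategory larger than $\K$, a contradiction.

On $\K$ the twist is a tensor automorphism of the identity functor, and $\theta_{V^*}=\theta_V$ for simple $V$. Hence it defines a grading of $\K$ by $\{\pm1\}$. The trivial component is isotropic and contains $\E$, so it equals $\E$. This gives $\dim(\K)\le2\dim(\E)$.

Finally, let $X\in\K'$ and $V\subseteq X\ot X^*$ be simple. By the claim $V\in\K$, so $V$ centralizes $X$. Since $X\subseteq V\ot X$, we get $\theta_X=\theta_V\theta_X$. Therefore $\theta_V=1$ and $V\in\E$. This proves that $(\K')_{ad}\subseteq\E$.
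\end{proof}

\begin{remark}
A group-theoretical braided category has a pointed de-equivariantization by \cite[Theorem 7.2]{NNW}. So the existence of some $\E$ with $\C_A$ pointed was known, as a consequence of \cite{DGNO1}. Here the implication runs the other way.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{double}]
Assume (a). Theorem~\ref{key} and Proposition~\ref{factor} give
\begin{equation}\label{main}
\C\bt\M\cong\Z(\Vec_G^\omega),\qquad |G|=\dim(\C)/\dim(\E),
\end{equation}
with $\M$ pointed, modular and anisotropic. The left side is nilpotent and the right side contains $\Rep(G)$. So $G$ is nilpotent.

Assume (b). Then $G$ is the product of its Sylow subgroups $G_p$. Their orders are coprime, so $\omega$ is cohomologous to a product of cocycles $\omega_p$ inflated from the $G_p$. Hence $\Z(\Vec_G^\omega)\cong\bt_p\,\Z(\Vec_{G_p}^{\omega_p})$. Each factor has prime power dimension, so the product is nilpotent, and so is its subcategory $\C$.
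\end{proof}

\begin{proof}[Proof of Theorem~\ref{pgroup}]
The conditions are necessary by \S\ref{centers}. Suppose that they hold. Then $\C$ is nilpotent by (i), so we have \eqref{main}, and $G$ is a $p$-group. By (iii), $\tau(\C)=p^n$. Comparing Gauss sums and dimensions in \eqref{main}, we find
\[
\tau(\M)=|G|/p^n,\qquad \dim(\M)=(|G|/p^n)^2.
\]
Lemma~\ref{gauss} gives $|G|/p^n\le1$. Hence $\M=\Vec$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gt}]
Let $\C$ be integral with $\Z(\C)$ nilpotent. By Theorem~\ref{double}, $\Z(\C)$ is a fusion subcategory of some $\Z(\Vec_G^\omega)$, so it is group-theoretical. The same then holds for the Morita equivalent category $\C\bt\C^{\mathrm{op}}$, and for its subcategory $\C$.
\end{proof}

\begin{corollary}
An integral fusion category is group-theoretical if it has prime power dimension, or if it is braided and nilpotent.
\end{corollary}

\begin{proof}
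The center is nilpotent. In the first case it has prime power dimension, and in the second case this is \cite[Theorem 6.11]{GN}.
\end{proof}

\section{The Sylow decomposition}\label{syl}

The objects $L_X$ in the next proof come from the Rosenberg--Zelinsky map, which measures the failure of the Skolem--Noether theorem; see \cite{VZ,BFRS} for this map in tensor categories. We do not know of an earlier source for the proposition itself.

\begin{proposition}\label{exponent}
For every braided fusion category $\C$, the exponent of $U(\C_{ad})$ divides the exponent of $U(\C)$.
\end{proposition}

\begin{proof}
Let $n$ be the exponent of $U(\C)$, and let $\chi$ be a tensor automorphism of the identity functor of $\C_{ad}$. Since $U(\C_{ad})$ is abelian, it suffices to show that $\chi^n=\id$.

Let $X\ne0$ lie in a single component of the universal grading. Then $R_X=X\ot X^*$ belongs to $\C_{ad}$, and $\chi_{R_X}$ is an algebra automorphism of it. For an $R_X$-module $N$ with action $\rho_N$, let $N^\chi$ be the same object with action $\rho_N(\chi_{R_X}\ot\id_N)$. By \eqref{morita} there is an object $L_X$, unique up to isomorphism, such that
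\[
X^\chi\cong X\ot L_X\quad\text{as $R_X$-modules.}
\]
It has three properties.

(a) \emph{$X^{\chi^m}\cong X\ot L_X^{\ot m}$ for $m\ge1$.} This follows by induction from $(N\ot L)^\chi=N^\chi\ot L$.

(b) \emph{If $X\in\C_{ad}$, then $L_X\cong\be$.} Indeed, $\chi_X\rho_X=\rho_X(\chi_{R_X}\ot\chi_X)$ by naturality. So $\chi_X$ is an isomorphism of modules $X\to X^\chi$.

(c) \emph{$L_{X\ot Y}\cong L_X\ot L_Y$.} Identify $R_X\ot R_Y$ with $R_{X\ot Y}=X\ot R_Y\ot X^*$ by the map $\id_X\ot c_{R_Y,X^*}^{-1}$. By naturality, $\chi_{R_{X\ot Y}}$ becomes $\chi_{R_X}\ot\chi_{R_Y}$. For an $R_X$-module $N$ and an $R_Y$-module $Q$, let $N*Q$ be the object $N\ot Q$ with the action map
\[
(\rho_N\ot\rho_Q)(\id_{R_X}\ot c_{R_Y,N}\ot\id_Q):\ R_X\ot R_Y\ot N\ot Q\longrightarrow N\ot Q .
\]
This construction is functorial, and $(N*Q)^\chi=N^\chi*Q^\chi$. Naturality of $c_{R_Y,-}$ with respect to $\ev_X$ shows that $X*Y$ is $X\ot Y$ with its standard action. Naturality of $c_{-,L_X}$ with respect to $\rho_Y$ shows that
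\[
\id_X\ot c_{Y,L_X}\ot\id_{L_Y}:\ (X*Y)\ot L_X\ot L_Y\longrightarrow(X\ot L_X)*(Y\ot L_Y)
\]
commutes with the actions. The target is isomorphic to $X^\chi*Y^\chi=(X\ot Y)^\chi$. This proves (c).

Now let $X$ be simple. Then $X^{\ot n}\in\C_{ad}$, so $L_X^{\ot n}\cong\be$ by (b) and (c). By (a), the modules $X^{\chi^n}$ and $X$ are isomorphic. An isomorphism between them is a scalar, so $\rho_X(\chi^n_{R_X}\ot\id_X)=\rho_X$. Under the bijection $\Hom(R_X\ot X,X)\cong\End(R_X)$ this says that $\chi^n_{R_X}=\id$. The objects $R_X$ generate $\C_{ad}$, so $\chi^n=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sylow}]
All fusion subcategories of $\C$ are nilpotent, so they have integer dimension by \eqref{product}.

\emph{The factors.} Fix a prime $p$. We show by induction on $\dim(\C)$ that there is a fusion subcategory $\C_p$ whose dimension is the $p$-part of $\dim(\C)$, and which contains every fusion subcategory of $p$-power dimension.

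If $U(\C)$ is a $p$-group, then so is every $U(\C^{(i)})$, by Proposition~\ref{exponent}. By \eqref{product} we may take $\C_p=\C$. Otherwise $\C$ has a faithful grading by $\mathbb{Z}/q\mathbb{Z}$ for a prime $q\ne p$. Its trivial component $\D$ has dimension $\dim(\C)/q$. A fusion subcategory not contained in $\D$ is itself faithfully graded by $\mathbb{Z}/q\mathbb{Z}$, so its dimension is divisible by $q$. Hence we may take $\C_p=\D_p$.

\emph{The product.} Let $\A,\B\subseteq\C$ be fusion subcategories of coprime dimensions. Then $\A\cap\B=\Vec$. For $X,X_1\in\A$ and $Y,Y_1\in\B$ it follows that
\[
\Hom(X\ot Y,X_1\ot Y_1)\cong\Hom(X_1^*\ot X,\,Y_1\ot Y^*)\cong\Hom(X,X_1)\ot\Hom(Y,Y_1).
\]
So $\ot:\A\bt\B\to\C$ is fully faithful. In particular, if $X$ and $Y$ are simple, then $X\ot Y$ is simple and $c_{Y,X}c_{X,Y}$ is a scalar $\beta(X,Y)$. By the hexagon axiom, $\beta(-,Y)$ is a grading of $\A$ by $k^\times$. Hence $\beta(X,Y)^{\dim(\A)}=1$. In the same way $\beta(X,Y)^{\dim(\B)}=1$, so $\beta=1$. Thus $\A$ and $\B$ centralize each other, and $\ot:\A\bt\B\to\C$ is a braided tensor embedding.

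Adding one prime at a time, we obtain a braided tensor embedding $\bt_p\,\C_p\to\C$. The two sides have the same dimension, so it is an equivalence.

\emph{Uniqueness.} In any decomposition of $\C$ into factors whose dimensions are powers of distinct primes, the factor belonging to $p$ is contained in $\C_p$ and has the same dimension. So it equals $\C_p$.
\end{proof}

\begin{example}
Let $\C$ be a Tambara--Yamagami category with group of invertible objects $H$. Then $U(\C)=\mathbb{Z}/2\mathbb{Z}$ and $U(\C_{ad})=H$. If $\C$ admits a braiding, Theorem~\ref{sylow} shows that $H$ is a $2$-group, as noted in \cite{DGNO1}. Proposition~\ref{exponent} shows that $H$ is even elementary abelian, which recovers a result of Siehler \cite{Si}.
\end{example}

\end{document}
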